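\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Mt}{\widetilde M}
\newcommand{\MG}{M_{\rm GUT}}

\begin{document}

\begin{center}
{\Large\bf How Heavy Can the First Two Generations Be\\[3pt] in Effective Supersymmetry?}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Scans of Effective Supersymmetry (ESUSY) with GUT scale boundary conditions find that two-loop running limits the first/second generation scalar mass $m_0(1,2)$ to 20--50~TeV. We settle the status of this limit analytically, at leading logarithmic order and with all three third generation Yukawa couplings. A sum rule gives $m_0(1,2)$ in terms of the light masses, independently of $\tan\beta$, the trilinear couplings and the gluino mass. It reproduces the inputs of six published spectra to within about 10\%. If all third generation scalars, the Higgs bosons and the wino lie below a mass $m$, it implies $m_0(1,2)\lesssim 20\,m$, whatever the priors or the tuning. If only the top squarks, the left bottom squark, the higgsinos and the gauginos must be light, the limit disappears. We prove that any sufficiently light spectrum of these particles is realized, with no tachyons and no new fields, for $m_0(1,2)$ from 100~TeV to $10^4$~TeV. The right bottom squark then lies near $0.1\,m_0(1,2)$. These solutions are fine-tuned, and their weight under flat priors falls as $m_0(1,2)^{-3}$. We give benchmark points and discuss the consequences for the LHC.
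\end{abstract}

\section{Introduction}
\label{sec:intro}

Weak scale supersymmetry (SUSY) protects the Higgs mass from physics at very high energies, and the gauge couplings of the Minimal Supersymmetric Standard Model (MSSM) meet near $\MG\sim10^{16}$~GeV. Generic soft SUSY breaking terms, however, give far too much flavor and $CP$ violation. The strongest constraints involve the first two generations, which couple only weakly to the Higgs sector. This suggests making their scalars very heavy while keeping the third generation light~\cite{dine,dg}, a scheme known as Effective Supersymmetry (ESUSY)~\cite{ckn}.

The obstacle was identified by Arkani-Hamed and Murayama~\cite{am}, and studied further in Refs.~\cite{ag,cs,tamarit}. Heavy scalars enter the two-loop renormalization group equations (RGEs) and push the third generation squared masses negative. These works bound the high scale third generation masses from below, and so quantify the fine-tuning. They do not determine which hierarchies are possible once tuning is allowed.

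That question was addressed numerically by Baer, Kraml, Lessa, Sekmen and Tata~\cite{bklst}, in the GUT scale parameter space
\begin{equation}
m_0(1,2),\quad m_0(3),\quad m_{H_u},\quad m_{H_d},\quad A_0,\quad m_{1/2},\quad \tan\beta,\quad {\rm sign}(\mu),
\label{eq:pspace}
\end{equation}
which we also adopt. We write $\Mt\equiv m_0(1,2)$. Their Markov chain analysis found that the region with TeV scale top squarks shrinks quickly above $\Mt\simeq15$--20~TeV. Later work included the 125~GeV Higgs boson~\cite{bdop} and string landscape priors~\cite{bbs,bbz}. The most recent studies place the upper limit at 20--50~TeV and attribute it to the same two-loop terms~\cite{bbz,bbz26}. This falls short of the roughly 100~TeV needed for unrestricted flavor violation in the first two generations~\cite{bbs}, and kaon mixing with generic phases probes the PeV scale~\cite{ahz}. Models that evade the two-loop effect use extra matter, gauge groups or strong dynamics~\cite{hkn,cgk,sundrum}.

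A scan cannot tell whether a limit is absolute or reflects its priors and ranges. Here we show that the answer depends on which particles are required to be light.
\begin{itemize}
\item If the whole third generation is light, there is an absolute limit. It follows from a sum rule that determines $\Mt$ from the light spectrum.
\item If only $\tilde t_{1,2}$, $\tilde b_1$, the higgsinos and the gauginos are light, which is the requirement encoded in the priors of Ref.~\cite{bklst}, viable points exist for $\Mt=10^2$--$10^4$~TeV.
\end{itemize}

Several of our tools are known. The integration of the RGEs follows Ref.~\cite{il}. The mass combinations in our sum rules are familiar from one-loop relations and RG invariants~\cite{mr,ch,cdsw}, for which two-loop terms are a small correction. We use the two-loop term as the signal. Cancellations in $m_{H_u}^2$ along special directions are known as focus points~\cite{fmm}, and have been studied with heavy generations in Refs.~\cite{bdop,ks}. Ref.~\cite{bfpz} drives the third generation masses to small values with large Yukawa couplings at one loop. To our knowledge, the determination of $\Mt$, the absolute limit and the existence result are new.

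In Sec.~\ref{sec:pspace} we integrate the RGEs and derive the sum rules and the limit. In Sec.~\ref{sec:large} we prove that the large hierarchy region exists, and give benchmark points and their statistical weight. In Sec.~\ref{sec:lhc} we test the sum rules on published spectra and turn to the LHC. We conclude in Sec.~\ref{sec:conclude}. No spectrum generator was run: all numbers are quoted from the literature or evaluated by hand.

\section{Viable spectra and a sum rule for $m_0(1,2)$}
\label{sec:pspace}

Let $m_Q^2,m_U^2,m_D^2,m_L^2,m_E^2$ be the third generation soft masses, and define
\begin{gather*}
\Sigma_t=m_Q^2+m_U^2+m_{H_u}^2,\qquad \Sigma_b=m_Q^2+m_D^2+m_{H_d}^2,\\
\Sigma_\tau=m_L^2+m_E^2+m_{H_d}^2,\qquad S={\rm Tr}(Ym^2).
\end{gather*}
In ESUSY these squared masses are at most of order $(\alpha/\pi)\Mt^2$. The leading RGEs therefore consist of the one-loop terms and the two-loop terms proportional to $\Mt^2$. From Ref.~\cite{mv},
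\begin{align}
16\pi^2\frac{dm_i^2}{d\ln Q}={}&2\sum_{f=t,b,\tau}n_{if}\,y_f^2\,(\Sigma_f+|A_f|^2)-8\sum_aC_a(i)g_a^2|M_a|^2\nonumber\\
&+\frac65Y_ig_1^2S+\frac{2\Mt^2}{\pi^2}\sum_aC_a(i)g_a^4 .
\label{eq:rge}
\end{align}
The Casimirs are $C_3=4/3$ for triplets, $C_2=3/4$ for doublets and $C_1=3Y^2/5$. The integers $n_{if}$ are the coefficients of $-X_f$ in Eq.~(\ref{eq:sol}) below. The two-loop hypercharge trace of a degenerate generation vanishes by anomaly cancellation.

By ``leading order'' we mean Eq.~(\ref{eq:rge}), with one-loop running of the couplings, gaugino masses and trilinears. Omitted terms carry an extra loop factor with no large logarithm. As in Ref.~\cite{bklst}, the third generation does not mix with the others. The first two generations enter only through a trace. They may therefore have any $2\times2$ mass matrix with comparable eigenvalues that is common to the five sfermion species, with $\Mt^2$ half its trace.

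We introduce
\begin{equation}
x=\frac{\alpha_G}{2\pi}\ln\frac{\MG}{Q},\qquad z_a=\frac{g_a^2}{g_G^2}=\frac1{1+b_ax},\qquad u_f=\frac{y_f^2}{g_G^2},\qquad W=\frac{4\alpha_G}{\pi}\Mt^2,
\end{equation}
where $g_G$ is the unified coupling and $b_a=(33/5,1,-3)$. Since $M_a\propto z_a$ and $\int_0^xz_a^2\,dx'=xz_a$, Eq.~(\ref{eq:rge}) integrates to
\begin{equation}
\begin{aligned}
m_Q^2&=m_0^2(3)-X_t-X_b+\tfrac16s+G_Q-c_QW,\\
m_U^2&=m_0^2(3)-2X_t-\tfrac23s+G_U-c_UW,\\
m_D^2&=m_0^2(3)-2X_b+\tfrac13s+G_D-c_DW,\\
m_L^2&=m_0^2(3)-X_\tau-\tfrac12s+G_L-c_LW,\\
m_E^2&=m_0^2(3)-2X_\tau+s+G_E-c_EW,\\
m_{H_u}^2&=m_{H_u}^2(0)-3X_t+\tfrac12s+G_L-c_LW,\\
m_{H_d}^2&=m_{H_d}^2(0)-3X_b-X_\tau-\tfrac12s+G_L-c_LW,
\end{aligned}
\label{eq:sol}
\end{equation}
where
\begin{gather*}
X_f=\int_0^xu_f(\Sigma_f+|A_f|^2)\,dx',\qquad s=-\frac35\int_0^xz_1S\,dx',\\
G_i=\sum_a2C_a(i)\,x(2+b_ax)\,|M_a(x)|^2,\qquad c_i=x\sum_aC_a(i)z_a .
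\end{gather*}
The heavy scalars decouple at $Q=\Mt$, where $x=x_M$. Below this scale the $c_i$ are frozen at $x_M$. Other effects of decoupling are of higher order.

The Yukawa terms drop out of the RGE for $S$ by hypercharge conservation, and the Casimir terms by anomaly cancellation. With ${\rm Tr}\,Y^2=11$ this gives $S=z_1S(0)$, so
\begin{equation}
s=-\tfrac35\,xz_1\,S(0)=-\tfrac35\,xS,\qquad S(0)=m_{H_u}^2(0)-m_{H_d}^2(0).
\label{eq:s}
\end{equation}
The two heavy generations have ${\rm Tr}\,Y^2=20/3$ and contribute $20s/3$ to $S$. Hence $s$ is fixed by the light fields:
\begin{equation}
\begin{gathered}
\tfrac23\,s=-\epsilon S_3,\qquad \epsilon=\frac{2x}{5+20x},\\
S_3=m_{H_u}^2-m_{H_d}^2+m_Q^2-2m_U^2+m_D^2-m_L^2+m_E^2 .
\end{gathered}
\end{equation}

Now form $m_U^2+m_D^2-2m_Q^2$. The boundary value $m_0^2(3)$, every $X_f$ and every $SU(3)$ term cancel. What remains is our first sum rule,
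\begin{equation}
\boxed{\ \kappa_DW=m_U^2+m_D^2-2m_Q^2-\epsilon S_3+3x(2+x)|M_2|^2-\tfrac35x\left(2+\tfrac{33}5x\right)|M_1|^2\ }
\label{eq:ruleD}
\end{equation}
with
\begin{equation}
\kappa_D=2c_Q-c_U-c_D=\left[x\left(\tfrac32z_2-\tfrac3{10}z_1\right)\right]_{x_M}.
\end{equation}
It holds for any Yukawa couplings, trilinears, Higgs soft masses and gaugino mass ratios. Of the third generation boundary conditions it uses only $m_Q^2=m_U^2=m_D^2$.

The combination $m_U^2+m_E^2-2m_Q^2$ gives a second rule, from which $s$ also cancels:
\begin{equation}
\begin{gathered}
\kappa_EW=m_U^2+m_E^2-2m_Q^2+(2G_Q-G_U-G_E)+2(X_\tau-X_b),\\
\kappa_E=\left[x\left(\tfrac43z_3+\tfrac32z_2-\tfrac56z_1\right)\right]_{x_M}.
\end{gathered}
\label{eq:ruleE}
\end{equation}
This needs only the $SU(5)$ relation $m_Q^2=m_U^2=m_E^2$. It is useful at moderate $\tan\beta$, where $X_b$ and $X_\tau$ are negligible.

Suppose that the five third generation squared masses lie in $[0,m^2]$, that $|M_2|\le m$, and that $m_{H_d}^2-m_{H_u}^2\le m^2$. The last quantity equals $(m_A^2+M_Z^2)|\cos2\beta|$ at tree level. The scalar terms of Eq.~(\ref{eq:ruleD}) are
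\[
(1+2\epsilon)m_U^2+(1-\epsilon)m_D^2-(2+\epsilon)m_Q^2+\epsilon\,(m_L^2-m_E^2)+\epsilon\,(m_{H_d}^2-m_{H_u}^2).
\]
Dropping the negative terms, we obtain
\begin{equation}
\kappa_DW\le\left[2+3\epsilon+3x(2+x)\right]m^2 .
\end{equation}
For $m\sim1$~TeV and $\Mt\sim20$~TeV we have $x\simeq0.18$, $x_M\simeq0.16$ and $\alpha_G^{-1}\simeq26.6$. The inequality then reads $0.0088\,\Mt^2\le3.3\,m^2$, or
\begin{equation}
m_0(1,2)\lesssim20\,m ,
\label{eq:ceiling}
\end{equation}
with a coefficient that depends only logarithmically on $m$. No tuning of the parameters (\ref{eq:pspace}) can evade this limit. A heavy non-universal gluino, the usual remedy for tachyonic top squarks, does not help either.

\section{Analysis of the large hierarchy region}
\label{sec:large}

Equation~(\ref{eq:ruleD}) suggests a way to raise $\Mt$ with light top squarks: let $m_D$ grow with $\Mt$. Counting parameters is not enough to show that this works. Making $m_Q^2$, $m_U^2$ and $\mu^2$ small uses up all three free scalar masses. The quantities $m_A^2$, $m_D^2$, $m_L^2$ and $m_E^2$ are then predicted, and all four must be positive. We will see that at fixed $\tan\beta$ the sign of $m_A^2$ can hinge on a cancellation at the percent level. We therefore give an argument that does not depend on this cancellation.

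\subsection{Setup}

In this section $x$ stands for $x_M$, the running variable is $x'$, and masses are evaluated at $Q=\Mt$. We parametrize the Higgs masses by
\begin{equation}
m_{H_u}^2=p\cos^2\beta-\hat\mu^2,\qquad m_{H_d}^2=p\sin^2\beta-\hat\mu^2 .
\end{equation}
At the electroweak minimum of the tree level potential, $p=m_A^2+M_Z^2$ and $\hat\mu^2=\mu^2+M_Z^2/2$. By {\it light data} we mean chosen values of $m_Q^2$, $m_U^2$, $\hat\mu^2$, $m_{1/2}$ and $A_0$, together with a floor $p_0>0$ for $p$. All are bounded by a mass scale $m$.

To fix the gauge couplings we start from $\alpha_a^{-1}(m_t)=(58.7,\,29.95,\,9.23)$~\cite{buttazzo} and run at one loop. We place the higgsinos, wino, $\tilde t_R$, squark doublet and gluino at 0.3, 1, 1.6, 2.5 and 3~TeV. We place $\tilde b_R$ at $0.1\Mt$, and the third generation sleptons and heavy Higgs bosons at $0.15\Mt$. For $\Mt=100$~TeV this gives $\alpha_a^{-1}(\Mt)=(53.9,\,31.2,\,14.8)$. Each further decade in $\Mt$ adds $(-1.76,\,0.24,\,1.65)$. For $\Mt=10^2$--$10^4$~TeV the couplings unify to within 1\%, and $x$ falls from 0.150 to 0.118. We treat the whole range
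\begin{equation}
0.10\le x\le0.15 .
\label{eq:range}
\end{equation}

Let $\tan\beta_*\simeq60$ be the value at which $y_b(\Mt)=y_t(\Mt)$, and let $\eta=u_t(0)$. We need only three properties of the Yukawa couplings:
\begin{equation}
\begin{aligned}
&\eta\,x\le0.15\quad\hbox{and}\quad \textstyle\int_0^xu_\tau\,dx'\le0.21&&\hbox{for }10\le\tan\beta\le\tan\beta_*,\\
&\textstyle\int_0^xu_{b,\tau}\,dx'\le0.0035&&\hbox{for }\tan\beta=10 .
\end{aligned}
\label{eq:hyp}
\end{equation}
They can be checked from the Yukawa RGEs,
\begin{equation}
\begin{aligned}
-d\ln u_t/dx'&=6u_t+u_b-\tfrac{16}3z_3-3z_2-\tfrac{13}{15}z_1,\\
-d\ln u_b/dx'&=u_t+6u_b+u_\tau-\tfrac{16}3z_3-3z_2-\tfrac7{15}z_1,\\
-d\ln u_\tau/dx'&=3u_b+4u_\tau-3z_2-\tfrac95z_1 .
\end{aligned}
\label{eq:yuk}
\end{equation}
Larger couplings at $\Mt$ give larger couplings at all higher scales, so the first line of (\ref{eq:hyp}) need only be checked at $\tan\beta_*$. For $\Mt=100$~TeV the fermion masses there correspond to $y_t=y_b\simeq0.78$ and $y_\tau\simeq0.65$. Four midpoint steps from $x'=0.15$ to $0$ give
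\[
u_t=1.31,\ 1.16,\ 1.04,\ 0.93,\ 0.84,\qquad u_\tau=0.91,\ 1.06,\ 1.25,\ 1.49,\ 1.83 .
\]
Thus $\eta x\simeq0.13$ and $\int u_\tau\simeq0.19$. At $10^4$~TeV, with $y_t=y_b\simeq0.75$ and $y_\tau\simeq0.68$, these become about 0.12 and 0.17. At $\tan\beta=10$ one has $y_b\lesssim0.12$ and $y_\tau\lesssim0.10$ at $\Mt$, and both integrals are below 0.003.

\subsection{Existence of viable spectra}

{\it Assume (\ref{eq:range}) and (\ref{eq:hyp}), and choose any light data with $m/\Mt$ sufficiently small. Then at leading order there is a point of the parameter space (\ref{eq:pspace}), with $10\le\tan\beta\le\tan\beta_*$, that reproduces these data. It has $p\ge p_0$, positive $m_D^2$, $m_L^2$ and $m_E^2$, and positive squared masses at $\MG$.}

\medskip
We first take vanishing light data and use units $W=1$. The plan is to run trial spectra up to $\MG$ and show that one of them is universal there.

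\paragraph{Constants.} Define
\[
\kappa=c_Q-c_U=\tfrac14x(3z_2-z_1),\qquad \sigma=\frac{6x}{10+45x},
\]
so that $1/\sigma+7/2=5/(3xz_1)$. Define also
\[
j_t=\tfrac83z_3^2+\tfrac32z_2^2+\tfrac{13}{30}z_1^2,\qquad j_b=j_t-\tfrac15z_1^2,\qquad j_\tau=\tfrac32z_2^2+\tfrac9{10}z_1^2,
\]
and $c_f=\int_0^xj_f\,dx'$ for $f=t,b,\tau$. On the range (\ref{eq:range}) these elementary functions obey
\begin{equation}
\begin{gathered}
0.526x\le\kappa\le0.532x,\qquad 0.358x\le\sigma\le0.414x,\qquad 1.15x\le\kappa_D\le0.174,\\
\kappa_E\ge2.76x,\qquad c_\tau\le0.27,\qquad 2c_\tau<c_b\le0.95,\\
3\kappa_E-\kappa_D-c_b=x\left(\tfrac43z_3+\tfrac32z_2-\tfrac{73}{30}z_1\right)\ge1.80x .
\end{gathered}
\label{eq:const}
\end{equation}

\paragraph{Bounds on the Yukawa integrals.} The $\Sigma_f$ satisfy a closed system,
\begin{equation}
\begin{aligned}
-d\Sigma_t/dx'&=6u_t\Sigma_t+u_b\Sigma_b+j_t,\\
-d\Sigma_b/dx'&=6u_b\Sigma_b+u_t\Sigma_t+u_\tau\Sigma_\tau+j_b,\\
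-d\Sigma_\tau/dx'&=4u_\tau\Sigma_\tau+3u_b\Sigma_b+j_\tau .
\end{aligned}
\label{eq:Sigma}
\end{equation}
All coefficients are positive. If the low scale values $\bar\Sigma_f=\Sigma_f(x)$ are non-negative, the $\Sigma_f$ are positive at all higher scales, and $X_f>0$.

Write each right-hand side as $k_fu_f\Sigma_f+r_f$, with $k_f=(6,6,4)$, and set
\[
w_f(x')=\frac1{k_f}\left[\exp\left(k_f\int_0^{x'}u_f\right)-1\right].
\]
Integrating directly gives $\Sigma_f(0)=\bar\Sigma_f+k_fX_f+\int r_f$. Integrating with the factor $1+k_fw_f$ and subtracting gives
\begin{equation}
X_f=w_f(x)\,\bar\Sigma_f+\int_0^xw_f\,r_f\,dx' .
\label{eq:X}
\end{equation}
By (\ref{eq:hyp}), $w_\tau\le1/3$ throughout, and $w_b,w_\tau\le0.004$ at $\tan\beta=10$.

For the top quark, let
\begin{equation}
e=z_3^{16/9}z_2^{-3}z_1^{-13/99},\qquad F(x)=\int_0^xe\,dx',\qquad I(x)=\int_0^xF j_t\,dx' .
\end{equation}
Equation~(\ref{eq:yuk}) gives $dw_t/dx'=\eta\,e\,\exp(-\int_0^{x'}u_b)$, so $w_t\le\eta F$. The functions $e$, $j_t$ and $Fj_t$ are increasing and convex, so the trapezoidal rule overestimates $F$ and $I$. At five equally spaced points from 0 to 0.15,
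\[
e=1,\ 1.421,\ 2.060,\ 3.079,\ 4.819,\qquad j_t=4.60,\ 5.06,\ 5.93,\ 7.43,\ 10.06,
\]
which gives $F(0.15)<0.36$ and $I(0.15)<0.16$. Since $F/x$ and $I/x^2$ increase with $x$, the condition $\eta x\le0.15$ implies $\eta F\le0.36$ and $\eta I\le16x/15$. Equation~(\ref{eq:X}) then yields
\begin{equation}
X_t\le\tfrac{16}{15}x+0.36\,(\bar\Sigma_t+X_b),\qquad 3X_\tau\le\bar\Sigma_\tau+3X_b+c_\tau .
\label{eq:Xbounds}
\end{equation}

\paragraph{Trial spectra.} Let $\lambda\in[0,1]$ label a path in the $(p,\tan\beta)$ plane with two legs. On the first, $\tan\beta=10$ and $p$ falls from 3 to 0. On the second, $p=0$ and $\tan\beta$ rises to $\tan\beta_*$. Let $\xi\in[0,\frac12]$ be a trial value of $X_\tau$, and $\omega\in[0,6]$ a trial value of $\bar\Sigma_\tau$. For each $(\lambda,\xi,\omega)$ in this box, define
\begin{equation}
\begin{gathered}
s=\sigma\left(p|\cos2\beta|-3\kappa+\xi\right),\qquad m_D^2=\kappa_D-\tfrac23s,\\
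\bar\Sigma_t=p\cos^2\beta,\qquad \bar\Sigma_b=m_D^2+p\sin^2\beta,\qquad \bar\Sigma_\tau=\omega .
\end{gathered}
\label{eq:trial}
\end{equation}
From (\ref{eq:const}) we have $-0.1x\le s\le1.45x$ on the box, and $s\le0.21x$ on the second leg. Hence
\begin{equation}
0.18x\le m_D^2\le\kappa_D+0.07x<0.19 ,
\label{eq:mD}
\end{equation}
and all $\bar\Sigma_f$ are non-negative. Solving (\ref{eq:Sigma}) gives the $X_f$ as continuous functions on the box. From them we form
\begin{equation}
\Phi=X_t-X_b+\tfrac56s-\kappa,\qquad \hat\omega=\bar\Sigma_b+X_t+3X_b-3X_\tau+c_b-c_\tau .
\end{equation}
Integration of (\ref{eq:Sigma}) shows that $\omega-\hat\omega=\Sigma_\tau(0)-\Sigma_b(0)$.

We claim that a solution of
\begin{equation}
\Phi=0,\qquad \xi=X_\tau,\qquad \omega=\hat\omega
\label{eq:match}
\end{equation}
gives a point of (\ref{eq:pspace}). Define $m_0^2(3)$, $m_{H_u}^2(0)$ and $m_{H_d}^2(0)$ by the $Q$, $H_u$ and $H_d$ lines of Eq.~(\ref{eq:sol}), with $m_Q^2=\hat\mu^2=0$. Then
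\[
m_{H_u}^2(0)-m_{H_d}^2(0)=-p|\cos2\beta|+3(X_t-X_b)-X_\tau-s=-s\left(\frac1\sigma+\frac72\right),
\]
which is Eq.~(\ref{eq:s}). The $U$ line gives $m_U^2=-\Phi=0$, and the $D$ line gives the trial value of $m_D^2$. Adding lines, we find
\[
\Sigma_t(0)=2m_0^2(3)+m_{H_u}^2(0),\qquad \Sigma_\tau(0)=\Sigma_b(0)=2m_0^2(3)+m_{H_d}^2(0).
\]
These are the universal boundary values. By uniqueness for (\ref{eq:Sigma}), running down from this point reproduces the same $X_f$, and hence the trial spectrum.

\paragraph{$\Phi$ is positive at $\lambda=0$.} Everywhere on the first leg, Eqs.~(\ref{eq:X}) and (\ref{eq:Xbounds}) give
\[
X_t\le0.16+0.36(0.03+X_b),\quad X_b\le0.004(4.14+X_t+X_\tau),\quad X_\tau\le0.004(6.27+3X_b).
\]
Together these imply
\begin{equation}
X_t<0.18,\qquad X_b<0.018,\qquad X_\tau<0.026 .
\label{eq:leg1}
\end{equation}
At $p=3$ we have $s\ge0.358x\,(2.94-0.24)$. Therefore $\Phi>0.27x-0.018>0$ for all $\xi$ and $\omega$.

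\paragraph{$\Phi$ is negative at $\lambda=1$.} Here $u_b=u_t$ at $x'=x$. By Eq.~(\ref{eq:yuk}),
\[
-\frac{d}{dx'}\ln\frac{u_b}{u_t}=5(u_b-u_t)+u_\tau+\tfrac25z_1 ,
\]
so $u_b\ge u_t$ at all higher scales. By Eq.~(\ref{eq:Sigma}),
\[
(\Sigma_b-\Sigma_t)(x')=m_D^2+\int_{x'}^x\left[5(u_b\Sigma_b-u_t\Sigma_t)+u_\tau\Sigma_\tau-\tfrac15z_1^2\right]dx'' .
\]
Suppose this difference vanished at some scale, and take the lowest such scale. Up to that scale $u_b\Sigma_b\ge u_t\Sigma_t$, so the right-hand side is at least $m_D^2-xz_1/5$. This is positive by (\ref{eq:mD}), a contradiction. Hence $\Sigma_b>\Sigma_t$ throughout, and $X_b\ge X_t$. It follows that $\Phi\le\frac56s-\kappa\le-0.35x$ for all $\xi$ and $\omega$.

\paragraph{A solution exists.} We use the Poincar\'e--Miranda theorem~\cite{miranda}. It states that a continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for each $i$, its $i$th component is $\ge0$ on one of the two faces normal to the $i$th axis and $\le0$ on the other. Let $[y]_a^b$ be the point of $[a,b]$ nearest to $y$. The map
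\begin{equation}
(\lambda,\xi,\omega)\mapsto\left(\Phi,\ \ \xi-[X_\tau]_0^{1/2},\ \ \omega-[\hat\omega]_0^6\right)
\label{eq:map}
\end{equation}
satisfies these conditions, so it has a zero. We now show that at every zero the truncations are inactive, so that (\ref{eq:match}) holds.

If $\omega=0$, then (\ref{eq:Xbounds}) gives $\hat\omega\ge c_b-2c_\tau>0$, a contradiction. So $0<\omega\le\hat\omega$. Inserting this in (\ref{eq:Xbounds}) gives
\begin{equation}
X_\tau-X_b\le\tfrac16\left(\bar\Sigma_b+X_t+c_b\right).
\label{eq:tau}
\end{equation}
On the first leg, (\ref{eq:leg1}) gives $X_\tau<\frac12$ and $\hat\omega<4.4$. On the second leg, $\Phi=0$ implies $X_b<X_t$, and (\ref{eq:Xbounds}) gives $X_t\le5x/3\le0.25$. Then (\ref{eq:tau}) gives $X_\tau<0.49$, and $\hat\omega<2.2$. In both cases $X_\tau$ and $\hat\omega$ lie strictly inside their intervals.

\paragraph{There are no tachyons.} Positivity of $m_D^2$ is Eq.~(\ref{eq:mD}). For the sleptons, Eq.~(\ref{eq:sol}) with $m_Q^2=m_U^2=0$ gives
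\begin{equation}
m_E^2=\kappa_E-2(X_\tau-X_b),\qquad m_L^2=\tfrac12m_E^2+X_b-\tfrac32s+x\left(\tfrac23z_3+\tfrac1{30}z_1\right),
\end{equation}
where the last term exceeds $0.95x$.

On the first leg, (\ref{eq:leg1}) gives $m_E^2\ge2.24x$. The condition $\Phi=0$ gives $s\le\frac65(\kappa+X_b)\le0.86x$, so $m_L^2>0.7x$.

On the second leg, Eqs.~(\ref{eq:const}), (\ref{eq:mD}) and (\ref{eq:tau}) give
\[
3m_E^2\ge3\kappa_E-\kappa_D-c_b-0.07x-\tfrac53x>0 .
\]
With $s\le0.21x$ we then have $m_L^2>0.6x$.

Finally, $-0.1x\le s\le0.86x$ and $c_Q>c_L>0.72x$. By Eq.~(\ref{eq:sol}), the three GUT scale squared masses are therefore positive.

\paragraph{Nonzero light data.} End the first leg at $p=p_0$ and keep this value on the second. The RGEs are linear in the squared masses. The light data therefore shift the trial values (\ref{eq:trial}), the $X_f$, $\Phi$ and $\hat\omega$ by terms of order $m^2/W$, uniformly on the box. The strict signs of $\Phi$ at the two ends persist for small $m^2/W$, so the map (\ref{eq:map}) still has a zero. As $m^2/W\to0$, such zeros can accumulate only at zeros of the unperturbed map. There the truncations are strictly inactive and the squared masses just bounded are strictly positive. The same then holds for small $m^2/W$, which completes the proof.

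\subsection{Benchmark points}

At $\tan\beta=10$ we may neglect $y_b$ and $y_\tau$, and the solution is explicit. In this case $w_t=\eta F$ and $u_t=\eta e/(1+6\eta F)$. For $m\ll\Mt$ we have
\[
X_t=\eta\,(IW+Fp\cos^2\beta),\qquad s=\sigma\,(p|\cos2\beta|-3\kappa W),
\]
and $\Phi=0$ gives
\begin{equation}
\frac pW=\frac{N}{\frac56\sigma|\cos2\beta|+\eta F\cos^2\beta},\qquad N=\kappa\left(1+\tfrac52\sigma\right)-\eta I .
\label{eq:p}
\end{equation}
The remaining masses follow from Eq.~(\ref{eq:sol}). Table~\ref{tab:bm} lists three points. The values of $y_t(\Mt)$ come from one-loop running of the Standard Model value $y_t(2~{\rm TeV})\simeq0.83$, and $F$ and $I$ from Simpson's rule.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
 & LH1 & LH2 & LH3\\
\hline
$m_0(1,2)$ [TeV] & $10^2$ & $10^3$ & $10^4$\\
$\alpha_G^{-1}$ & 27.1 & 27.7 & 28.3\\
$x$ & 0.150 & 0.133 & 0.118\\
$y_t(\Mt)$ & 0.77 & 0.74 & 0.72\\
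\hline
$F$ & 0.349 & 0.275 & 0.222\\
$I$ & 0.147 & 0.0975 & 0.0670\\
$\eta$ & 0.598 & 0.631 & 0.677\\
$N$ & 0.002 & 0.018 & 0.024\\
\hline
$m_0(3)/\Mt$ & 0.161 & 0.143 & 0.128\\
$m_{H_u}(0)/\Mt$ & 0.133 & 0.114 & 0.100\\
$m_{H_d}(0)/\Mt$ & (0.08) & 0.15 & 0.18\\
\hline
$m_{\tilde b_R}/\Mt$ & 0.092 & 0.083 & 0.075\\
$m_{\tilde\tau_L}/\Mt$ & 0.145 & 0.125 & 0.110\\
$m_{\tilde\tau_R}/\Mt$ & 0.153 & 0.138 & 0.125\\
$m_A/\Mt$ & (0.04) & 0.14 & 0.17\\
\hline
\end{tabular}
\caption{\it Large hierarchy benchmark points at leading order, for $\tan\beta=10$ and light data negligible compared with $\Mt$. Entries in parentheses depend on a near cancellation in $N$, and are sensitive to $y_t$ and to the light data.}
\label{tab:bm}
\end{table}

The two terms in $N$ cancel to 2\% at $\Mt=100$~TeV, so higher orders can change its sign. The largest known threshold effect shifts each squark squared mass by $-(\pi^2-3)g_3^4\Mt^2/(36\pi^4)\simeq-0.03\,W$~\cite{tamarit}. Compensating for it lowers $N$ by about 0.013, 0.009 and 0.006 at the three points. LH2 and LH3 then remain at $\tan\beta=10$ with smaller $m_A$. LH1 moves to the second leg of the path. Using $X_b\approx1.4\times10^{-5}\tan^2\beta\;W$, we estimate that it lands at $\tan\beta\approx30$.

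This shift is common to the three squarks, so it leaves $\bar\Sigma_b-\bar\Sigma_t$ and the signs of $\Phi$ at the two ends unchanged. We expect the same of other higher order terms, since the margin at $\lambda=1$ is at least two thirds of $\kappa W$. They should move the solution without removing it, but our proof covers only the leading order. At 100~TeV this margin is 25~TeV$^2$, which indicates that light data of a few TeV are small enough.

\subsection{Statistical weight and fine-tuning}

Fix a moderate $\tan\beta$ with $N>0$. The map from $(m_0^2(3),m_{H_u}^2(0),m_{H_d}^2(0))$ to $(m_Q^2,m_U^2,\hat\mu^2)$ is affine. It is invertible because the denominator in Eq.~(\ref{eq:p}) is nonzero, and its Jacobian depends only logarithmically on $\Mt$. A fixed window of light data therefore has a nearly constant volume in the GUT scale squared masses. It is centered on values of order $\Mt^2$.

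Give each of the four scalar masses $m_i$ the prior $m_i^n\,dm_i\propto m_i^{n-1}dm_i^2$. For any likelihood that depends only on the light data and confines them to the TeV scale, the posterior at large $\Mt$ is
\begin{equation}
\frac{dP}{d\Mt}\propto\Mt^{\,n}\left[m_0(3)\,m_{H_u}(0)\,m_{H_d}(0)\right]^{n-1}\propto\Mt^{\,4n-3},
\end{equation}
up to logarithms. For flat priors, as in Ref.~\cite{bklst}, this is a power law tail $\Mt^{-3}$. For a linear prior it grows with $\Mt$.

Already LH1 needs $m_0(3)\simeq16$~TeV. This is outside the ranges $m_0(3)\le10$~TeV and $m_0(3)\le15$~TeV scanned in Refs.~\cite{bklst} and \cite{bbz}. The landscape scans also impose a cut on the fine-tuning measure $\Delta_{EW}$, which restricts the sbottom, stau and heavy Higgs masses. Our results show that their endpoint is set by such cuts and ranges. It does not follow from requiring light, non-tachyonic top squarks and a small $\mu$.

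Our solutions do not remove the tuning found in Ref.~\cite{am}, and we do not claim that they have small $\Delta_{EW}$. For LH1 with 2~TeV top squarks, the ratio of the lightest squark squared mass to $m_0^2(3)$ is 1.5\%. This lies between the 0.8\% of point ES4 of Ref.~\cite{bklst} and the 2.8\% of the 30~TeV point of Ref.~\cite{bbz}. For LH2 the ratio is $2\times10^{-4}$.

\section{Phenomenology at the LHC}
\label{sec:lhc}

\subsection{Determining $m_0(1,2)$ from the light spectrum}

The sum rules determine the mass of scalars far beyond collider reach. We test them on the points ES1--ES5 of Ref.~\cite{bklst} and the NUHM3 point of Ref.~\cite{bbz}, all computed by those authors with {\tt Isajet}. The ES points have too light a Higgs boson, but remain valid numerical tests.

These spectra were obtained by two-loop running down to the weak scale, so we set $x_M=x=0.18$ and $\alpha_G^{-1}=26.4$ for all six. With unified gaugino masses, Eqs.~(\ref{eq:ruleD}) and (\ref{eq:ruleE}) become
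\begin{align}
0.00985\,\Mt^2&=m_U^2+m_D^2-2m_Q^2-0.042\,S_3+0.77\,m_{1/2}^2\equiv R_D,\label{eq:numD}\\
0.0329\,\Mt^2&=m_U^2+m_E^2-2m_Q^2+3.96\,m_{1/2}^2\equiv R_E .\label{eq:numE}
\end{align}
We have dropped $X_\tau-X_b$, since all the points have $\tan\beta=10$. We use the tree level identifications
\[
m_Q=m_{\tilde b_1},\quad m_D=m_{\tilde b_2},\quad m_U^2=m_{\tilde t_1}^2+m_{\tilde t_2}^2-m_{\tilde b_1}^2-2m_t^2,\quad m_{H_d}^2-m_{H_u}^2=m_A^2,
\]
with a running top mass of 150~GeV. We take the right stau to be $\tilde\tau_2$ for ES1--ES4 and $\tilde\tau_1$ for the other two points, as Eq.~(\ref{eq:sol}) predicts for their inputs. The opposite assignment changes the results by less than 5\%.

\begin{table}[t]
\centering
\begin{tabular}{lcccccc}
\hline
 & ES1 & ES2 & ES3 & ES4 & ES5 & NUHM3\\
\hline
$m_Q^2$ & 1.080 & 0.689 & 0.343 & 0.085 & 1.173 & 11.84\\
$m_U^2$ & 0.393 & 0.534 & 0.363 & 0.605 & 0.849 & 0.73\\
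$m_D^2$ & 2.928 & 1.724 & 0.918 & 3.553 & 1.384 & 28.48\\
$m_E^2$ & 5.285 & 1.927 & 1.016 & 9.935 & 0.084 & 31.80\\
$S_3$ & 2.31 & 1.27 & 0.50 & $-0.54$ & 0.03 & 33.3\\
$m_{1/2}$ & 0.16 & 1 & 0.85 & 1 & 0.8 & 2.2\\
\hline
$R_D$ & 1.08 & 1.60 & 1.13 & 4.78 & 0.38 & 7.87\\
$R_E$ & 3.62 & 5.04 & 3.55 & 14.3 & 1.12 & 28.0\\
\hline
$\Mt$ from Eq.~(\ref{eq:numD}) & 10.5 & 12.8 & 10.7 & 22.0 & 6.2 & 28.3\\
$\Mt$ from Eq.~(\ref{eq:numE}) & 10.5 & 12.4 & 10.4 & 20.9 & 5.8 & 29.2\\
input $m_0(1,2)$ & 10 & 12 & 10 & 20 & 6 & 30\\
\hline
\end{tabular}
\caption{\it The sum rules applied to the published spectra of Refs.~\cite{bklst,bbz}, in units of TeV and TeV$^{\,2}$.}
\label{tab:test}
\end{table}

Table~\ref{tab:test} shows that the first rule recovers $m_0(1,2)$ to about 10\% or better, and the second to 5\%, with no fitted parameter. The points span a factor of five in $m_0(1,2)$ and a factor of ten in gluino mass. For measured masses one should evaluate $\kappa_D$ and $\kappa_E$ at the true $x_M$. In this range that raises the two determinations by up to 7\% and 13\%. Agreement between them would test the GUT scale universality of the third generation.

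\subsection{Signals of the large hierarchy region}

Since the light data are free, the top squark masses and mixing can be chosen to suit the Higgs mass and the search limits. We have not computed $m_h$ for particular choices. The LHC signals are then those of the minimal ESUSY spectrum~\cite{bkls}: pair production of gluinos, $\tilde t_{1,2}$, $\tilde b_1$ and electroweak-inos. Gluinos decay through the light squarks, and give the $b$-rich events emphasized in Ref.~\cite{bklst}. Finding these particles would therefore not imply $m_0(1,2)\lesssim50$~TeV.

The decisive particles are the right bottom squark and the right stau. For $m_0(1,2)\ge100$~TeV the benchmarks put them above about 9 and 15~TeV. Conversely, a light right stau limits $m_0(1,2)$ through Eq.~(\ref{eq:ruleE}). For example, $m_E=0.5$~TeV, $m_U\le2$~TeV and $m_{1/2}\le1.2$~TeV give $m_0(1,2)\lesssim20$~TeV at moderate $\tan\beta$. A quasi-stable stau in such a spectrum would show that decoupling alone does not solve the flavor problem in this model.

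\section{Summary and Conclusions}
\label{sec:conclude}

We have determined how the two-loop effect of heavy scalars restricts ESUSY with GUT scale boundary conditions. The sum rule (\ref{eq:ruleD}) expresses $m_0(1,2)$ through the light masses at any $\tan\beta$, and agrees with published spectra to about 10\%. When the full third generation, the Higgs bosons and the wino lie below $m$, it gives $m_0(1,2)\lesssim20\,m$, independently of priors, tuning and the gluino mass.

When only the top squarks, the left bottom squark, the higgsinos and the gauginos must be light, the limit of 20--50~TeV found in scans does not hold. We have proved at leading order that the same parameter space contains viable spectra with $m_0(1,2)=10^2$--$10^4$~TeV. This reaches the range where the first two generations need no degeneracy or alignment between them. The price is fine-tuning, together with a right bottom squark and staus at roughly a tenth of $m_0(1,2)$. Locating these solutions precisely will require the two-loop thresholds and the next order in the running.

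\end{document}
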